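\documentclass{article}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremIntro}{Theorem}
\newtheorem{propositionIntro}[theoremIntro]{Proposition}
\newtheorem{corollaryIntro}[theoremIntro]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ii}{\boldsymbol{\mathrm{i}}}
\newcommand{\norme}[1]{\left\| #1 \right\|}
\newcommand{\E}{\mathcal{E}}
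\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\mC}{\mathcal{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\step}[2]{\par\vspace{1mm}\noindent\textbf{Step #1 :} #2\par\vspace{1mm}}

\title{H\"older Continuity of HYM Connections \\ across All Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $\E$ be any holomorphic vector bundle on a compact complex manifold. To each Gauduchon metric we attach the sum of the Hermitian Yang--Mills connections on the stable factors of $\E$. We prove that this connection is a locally $\frac12$-H\"older function of the metric on the whole Gauduchon cone, for the $L^2$ distance, and that it is locally Lipschitz inside each Aeppli class. The exponent $\frac12$ is optimal. The bundle need not be semi-stable, and its graded object need not be locally free.

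The constants depend on $\E$ only through its rank and its Yang--Mills energy. For K\"ahler metrics they are therefore uniform over moduli spaces. Away from the singularities of the graded object, the estimate also holds in H\"older norms of every order.
\end{abstract}

\section{Introduction}

A stable holomorphic vector bundle $\E$ on a compact complex manifold $X$ carries a Hermitian Yang--Mills (HYM) connection \cite{UY,LY}. If the metric of $X$ is moved, $\E$ may reach a wall where it is only semi-stable, and become unstable beyond it. Clarke--Tipler \cite{CT} and Delloque \cite{Del} described the approach to the wall. In \cite{Del}, $\Theta_0$ is a balanced metric for which $\E$ is semi-stable with a locally free graded object, and $\E$ is stable for some balanced metric. For the small closed forms $\varepsilon$ such that $\E$ remains semi-stable for $\Theta_0 + \varepsilon$, the HYM connections are shown to satisfy
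\begin{equation}\label{EQ:Delloque}
\norme{\nabla_\varepsilon - \nabla_0} = \mathrm{O}\!\left(\norme{\varepsilon} + \sqrt{\norme{[\varepsilon]}}\right),
\end{equation}
with a constant that depends on $\E$ and $\Theta_0$. We show that an estimate of this form holds between any two Gauduchon metrics, for every bundle, and with a uniform constant.

Let $X$ be connected, of dimension $n \geq 2$. We identify a Hermitian metric $\omega$ with the positive form $\Theta = \frac{\omega^{n-1}}{(n-1)!}$. It is \textit{Gauduchon} if $\partial\dbar\Theta = 0$ and \textit{balanced} if $d\Theta = 0$. All metrics on $X$ are smooth. The class of a $\partial\dbar$-closed form $\varepsilon$ in the finite dimensional Aeppli group $\ker(\partial\dbar)/(\mathrm{im}\,\partial + \mathrm{im}\,\dbar)$ is written $[\varepsilon]$. Let $\Vol_\Theta = \frac{\omega^n}{n!}$ and $dv_\Theta = \Vol_\Theta/\Vol_\Theta(X)$. We normalise the mean curvature of a Hermitian metric $h$ on $\E$ and the slope of a torsion-free sheaf $\F$ by
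$$
\ii F_h \wedge \Theta = K_\Theta(h)\,dv_\Theta, \qquad \rk(\F)\mu_\Theta(\F) = \deg_\Theta(\F) = \int_X \ii F_{\det\F} \wedge \Theta.
$$

For each Gauduchon metric $\Theta$ there is a \textit{Harder--Narasimhan--Seshadri (HNS) filtration} $0 = \F_0 \subset \cdots \subset \F_m = \E$, whose quotients $\G_k = \F_k/\F_{k-1}$ are torsion-free and stable, with non-increasing slopes \cite{Bru}. Its \textit{singular set} $Z$ is the locus where some $\F_k$ is not a sub-bundle. It is analytic, of codimension at least $2$. We put $\Gr_\Theta(\E) = \bigoplus_k \G_k$. For semi-stable $\E$, this is the Jordan--H\"older graded object.

We call a closed subset of $X$ \textit{negligible} if its $(2n-4)$-dimensional Hausdorff measure is finite. A \textit{singular connection} is a smooth unitary connection on a Hermitian bundle defined off a negligible set, up to isomorphism off such a set. We fix a background Hermitian metric on $X$, which is used for norms and balls, and we set
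$$
\dist(\nabla_1,\nabla_2) = \inf_u \norme{\nabla_2 \circ u - u \circ \nabla_1}_{L^2}.
$$
Here $u$ runs over the unitary isomorphisms of class $L^2_{1,\mathrm{loc}}$ off a negligible set. By weak compactness the infimum is attained when it is finite, so it vanishes only if $\nabla_1$ and $\nabla_2$ are isomorphic.

Given a metric $h_0$ on $\E$ and $0 < \delta \leq 1$, let $R^\Theta_\delta(h_0)$ be the solution $h$ of the Uhlenbeck--Yau equation
\begin{equation}\label{EQ:UY}
K_\Theta(h) + \delta\log(h_0^{-1}h) = 0.
\end{equation}
Our first statement provides the objects to be compared.

\begin{propositionIntro}\label{PRO:1}
Let $\Theta$ be a Gauduchon metric. There are Hermitian--Einstein metrics on the bundles $\G_k|_{X \setminus Z}$, the sum of whose Chern connections we denote by $\Gamma_\E(\Theta)$, and a finite measure $\nu_\E(\Theta)$ on $X$, with the following properties for every $h_0$ and $h_\delta = R^\Theta_\delta(h_0)$.
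\begin{enumerate}
\item Every sequence $\delta_j \to 0$ has a sub-sequence along which the Chern connections of $h_{\delta_j}$ converge to $\Gamma_\E(\Theta)$, up to unitary isomorphisms, locally uniformly off a negligible set.
\item The measures $|F_{h_\delta}|^2_\omega\Vol_\Theta$ converge weakly to $\nu_\E(\Theta)$, which equals $|F_{\Gamma_\E(\Theta)}|_\omega^2\Vol_\Theta$ on $X \setminus Z$.
\end{enumerate}
In particular, the singular connection $\Gamma_\E(\Theta)$ and the measure $\nu_\E(\Theta)$ depend only on $\E$ and $\Theta$.
\end{propositionIntro}

When $\E$ is semi-stable and $Z = \emptyset$, $\Gamma_\E(\Theta)$ is the HYM connection studied in \cite{Del}. We write $Y_\E(\Theta)$ for the total mass of $\nu_\E(\Theta)$. It is the Yang--Mills energy, bubbles included. Fix $0 < \alpha < 1$. A set of Gauduchon metrics is called \textit{bounded} if it is bounded in $\mC^{0,\alpha}$ and bounded from below by a positive form. The main result is the following.

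\begin{theoremIntro}\label{THE:2}
Let $\B$ be a bounded set of Gauduchon metrics and $r \geq 1$. There is a constant $C = C(X,\B,r)$ such that, for every holomorphic vector bundle $\E$ of rank $r$ and all $\Theta_1,\Theta_2 \in \B$,
$$
\dist\big(\Gamma_\E(\Theta_1),\Gamma_\E(\Theta_2)\big) \leq C\left(M^{3/2}\norme{\Theta_2 - \Theta_1}_{\mC^0} + M\sqrt{\norme{[\Theta_2 - \Theta_1]}}\right),
$$
where $M^2 = 1 + Y_\E(\Theta_1) + Y_\E(\Theta_2)$. Moreover, $\nu_\E$ is weakly continuous on the set of all Gauduchon metrics for the $\mC^{0,\alpha}$ topology. In particular, $Y_\E$ is continuous, so $M$ is locally bounded.
\end{theoremIntro}

The two metrics may be separated by any number of walls, and $\E$ may be unstable for both. When the energy is controlled by characteristic classes, a single constant serves for a whole moduli space.

\begin{corollaryIntro}\label{COR:3}
Assume that $\partial\dbar\omega^{n-2} = 0$ for all metrics in $\B$, as happens if they are K\"ahler or if $n = 2$. Fix a rank and Bott--Chern classes $c_1,c_2$. There is a constant $C$ such that, for every bundle $\E$ with these invariants which is semi-stable for at least one metric in $\B$, and for all $\Theta_1,\Theta_2 \in \B$,
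$$
\dist\big(\Gamma_\E(\Theta_1),\Gamma_\E(\Theta_2)\big) \leq C\left(\norme{\Theta_2 - \Theta_1}_{\mC^0} + \sqrt{\norme{[\Theta_2 - \Theta_1]}}\right).
$$
\end{corollaryIntro}

Away from the singular set, derivatives are controlled as well.

\begin{theoremIntro}\label{THE:4}
Let $\E$ be any holomorphic vector bundle, $\Theta_0$ a Gauduchon metric and $Z$ the singular set of an HNS filtration for $\Theta_0$. Let $X' \Subset X \setminus Z$ be open and $l \geq 0$. There are a $\mC^{l,\alpha}$ neighbourhood $U$ of $\Theta_0$ among Gauduchon metrics and a constant $C$ such that $\Gamma_\E(\Theta)$ extends smoothly over $X'$ for all $\Theta \in U$. For all $\Theta_1,\Theta_2 \in U$, there is a smooth unitary isomorphism $u$ over $X'$ with
$$
\norme{u^*\Gamma_\E(\Theta_2) - \Gamma_\E(\Theta_1)}_{\mC^{l+1,\alpha}(X')} \leq C\left(\norme{\Theta_2 - \Theta_1}_{\mC^{l,\alpha}} + \sqrt{\norme{[\Theta_2 - \Theta_1]}}\right),
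$$
the norm being defined by $\Gamma_\E(\Theta_1)$. If $Z = \emptyset$, one may take $X' = X$.
\end{theoremIntro}

The square root cannot be avoided at any wall of the stable cone of balanced metrics.

\begin{propositionIntro}\label{PRO:5}
Let $\Theta_0,\Theta_1$ be balanced. Assume that $\E$ is stable for $\Theta_1$, and semi-stable but not stable for $\Theta_0$. Let $\Theta_t = (1-t)\Theta_0 + t\Theta_1$. Then, for some $C > 0$ and all $t \in [0,1]$,
$$
C^{-1}\sqrt t \leq \dist\big(\Gamma_\E(\Theta_t),\Gamma_\E(\Theta_0)\big) \leq C\sqrt t.
$$
\end{propositionIntro}

The Aeppli class of a closed form is a linear function of its Dolbeault class. Thus Theorem \ref{THE:4}, with $Z = \emptyset$ and $\Theta_1 = \Theta_0$, gives back \eqref{EQ:Delloque} in the norms $\mC^{l+1,\alpha}$, and the $\mC^\infty$ continuity theorem of \cite{Del}. It also covers the Gauduchon case, which was predicted there. The closest later work is by Klemyatin \cite{Kle}. For a path of K\"ahler metrics that reaches a wall from the stable side, he identifies the Uhlenbeck limit and its bubbling cycle without assuming that the graded object is locally free. His theorem gives no rate. The results of \cite{CT,Del,Kle} all concern a fixed bundle inside its semi-stable cone. The main points here are that we leave this cone, that both metrics move, and that the constant is uniform in the bundle.

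Proposition \ref{PRO:1} is an elliptic counterpart of the description of the limit of the Yang--Mills flow. That description was conjectured by Bando--Siu \cite{BS} and obtained in \cite{DW,Jac,Sib,SW} for K\"ahler metrics, and in \cite{CLZZ} for Gauduchon metrics with $\partial\dbar\omega^{n-2} = 0$. The limit of the mean curvature along \eqref{EQ:UY} was found by Li--Zhang--Zhang \cite{LZZ}.

We do not use Kuranishi slices or moment maps. Instead, we compare the solutions $h_1,h_2$ of \eqref{EQ:UY} for $\Theta_1,\Theta_2$, with the same $\delta$ and $h_0$. The endomorphism $s = \log(h_1^{-1}h_2)$ may be arbitrarily large. We therefore test the difference of the equations against a \textit{bounded} function $\phi(s)$, as is done for scalar equations with $L^1$ data \cite{BG}. A matrix inequality shows that the term in $\delta$ has a favourable sign, and this is why stability plays no role. The polar part of the identity map is then a good gauge outside a set of small capacity, and we repair it on that set by the projection method of Hardt--Lin \cite{HL}.

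Two questions are left aside. We give no rate for the continuity of $\nu_\E$. For general Gauduchon metrics in dimension $n \geq 3$, we do not bound $Y_\E$ by characteristic classes.

\section{Generalities about Hermitian metrics on a bundle}

\subsection{Conventions}

In this section $\Theta$ is a fixed Gauduchon metric, which we often drop from the notation. For a function $f$ and an endomorphism-valued $(0,1)$-form $\beta$, we put
$$
(Pf)\,dv = \ii\dbar\partial f \wedge \Theta, \qquad |\beta|^2_\Theta\,dv = \ii\tr(\beta^* \wedge \beta) \wedge \Theta.
$$
For real functions, $\int Pf\,dv = 0$, $\int fPf\,dv = \int|\dbar f|^2_\Theta\,dv$ and
\begin{equation}\label{EQ:IPP}
\int_X \zeta Pf\,dv = \int_X \mathrm{Re}\langle\dbar\zeta,\dbar f\rangle_\Theta\,dv + \mathrm{O}\!\left(\int_X|\zeta||df|\right).
\end{equation}
A negligible set has zero capacity: there are cut-off functions vanishing near it which tend to $1$ in $L^2_1$. Hence it is removable for bounded sections with $L^2$ derivative. It is also removable for an inequality $Pv \leq f$ with $v \in L^2_1$ and $f \in L^1$. Finally, a Chern curvature satisfies
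\begin{equation}\label{EQ:Energy}
|F|^2_\omega\Vol_\Theta = \tr(F \wedge F) \wedge \frac{\omega^{n-2}}{(n-2)!} + \frac{|K|^2}{\Vol_\Theta(X)}\,dv.
\end{equation}
We write $\YM_\Theta(h)$ for the integral of \eqref{EQ:Energy} when $F = F_h$.

\subsection{Comparing two metrics}

Let $h_2 = h_1e^s$, with curvatures $F_1,F_2$ and mean curvatures $K_1,K_2$. The endomorphism $s$ is Hermitian for both metrics, and its ordered eigenvalues $\lambda_a$ are Lipschitz functions. Let $\phi : \R \to \R$ be smooth and non-decreasing, with primitive $\Phi$. In an $h_1$-unitary eigenbasis of $s$, define the non-negative $(1,1)$-form
$$
Q_\phi(s) = \sum_{a,b}\frac{e^{\lambda_a - \lambda_b} - 1}{\lambda_a - \lambda_b}\cdot\frac{\phi(\lambda_a) - \phi(\lambda_b)}{\lambda_a - \lambda_b}\;\ii\,\overline{(\dbar s)_{ab}} \wedge (\dbar s)_{ab},
$$
the quotients being extended by continuity. Let $q_\phi(s)\,dv = Q_\phi(s) \wedge \Theta$. We write $Q$ and $q$ when $\phi(x) = x$. The next computation goes back to \cite{UY,Sim}; see \cite{NZ} for the Gauduchon case.

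\begin{lemma}\label{LEM:Identity}
We have
\begin{equation}\label{EQ:Identity}
\tr\big(\phi(s)\,\ii(F_2 - F_1)\big) = \ii\dbar\partial\tr\Phi(s) + Q_\phi(s),
\end{equation}
and $\sum_a\phi'(\lambda_a)|\dbar\lambda_a|_\Theta^2 \leq q_\phi(s)$ almost everywhere. Moreover, weakly and for all $\mu \in \R$,
\begin{equation}\label{EQ:Subharmonic}
P|s| \leq \frac{\tr(s(K_2 - K_1))}{|s|}, \qquad P\log\tr e^s \leq |K_1 - \mu\Id|_{h_1} + |K_2 - \mu\Id|_{h_2},
\end{equation}
where the quotient is taken to be $0$ on $\{s = 0\}$.
\end{lemma}
\begin{proof}
We have $F_2 - F_1 = \dbar(e^{-s}\partial_1e^s)$ and $\tr(\phi(s)e^{-s}\partial_1e^s) = \partial\tr\Phi(s)$. Applying $\dbar$ to the latter equality gives \eqref{EQ:Identity}, because
$$
(e^{-s}\partial_1e^s)_{ba} = \frac{e^{\lambda_a - \lambda_b} - 1}{\lambda_a - \lambda_b}\overline{(\dbar s)_{ab}}, \qquad (\dbar\phi(s))_{ab} = \frac{\phi(\lambda_a) - \phi(\lambda_b)}{\lambda_a - \lambda_b}(\dbar s)_{ab}.
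$$
The derivatives of the $\lambda_a$ along a real vector $V$ are the eigenvalues of the compressions of $\nabla_Vs$ to the eigenspaces of $s$. Keeping only the terms with $\lambda_a = \lambda_b$ thus gives the lower bound for $q_\phi$. For \eqref{EQ:Subharmonic}, use these two facts and the Cauchy--Schwarz inequality, first with $\phi(x) = x$ to compute $P\sqrt{|s|^2 + \eta}$ as $\eta \to 0$, then with $\phi = \exp$.
\end{proof}

The following pointwise inequality is related to the log-majorisations of \cite{AH}.

\begin{lemma}\label{LEM:Three}
Let $h_0,h_1,h_2$ be Hermitian products on a vector space, $\ell_i = \log(h_0^{-1}h_i)$ and $s = \log(h_1^{-1}h_2)$. For every non-decreasing $\phi$,
$$
\tr\big(\phi(s)(\ell_2 - \ell_1)\big) \geq \tr(\phi(s)s).
$$
\end{lemma}
\begin{proof}
Let $\ell = \ell(t) = \log(e^{\ell_1}e^{ts})$, which joins $\ell_1$ to $\ell_2$. Both $\ell$ and $s$ are Hermitian for $h_1e^{ts}$, and
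$$
\dot\ell = \frac{\ad\ell}{1 - e^{-\ad\ell}}\,s, \qquad \frac{x}{1 - e^{-x}} = 1 + \frac x2 + \sum_{N \geq 1}\int_0^\infty 4\pi Ne^{-2\pi N\tau}(1 - \cos\tau x)\,d\tau.
$$
The second formula is the partial fraction expansion of $\frac x2\coth\frac x2$. We have $\tr(\phi(s)[\ell,s]) = 0$. Also, $\cos(\tau\ad\ell)s$ is the mean of the conjugates of $s$ by the unitary maps $e^{\pm\ii\tau\ell}$. By the rearrangement inequality for traces, $\tr(\phi(s)UsU^{-1}) \leq \tr(\phi(s)s)$ for every unitary $U$. Hence $\tr(\phi(s)\dot\ell) \geq \tr(\phi(s)s)$, and we integrate over $[0,1]$.
\end{proof}

\subsection{The perturbed equation}

For any holomorphic bundle, any $h_0$ and any $\delta \in (0,1]$, equation \eqref{EQ:UY} has a unique smooth solution \cite{UY,LY,ZZZ}. The Einstein constant that appears in these references is removed by rescaling $h$. By Lemmas \ref{LEM:Identity} and \ref{LEM:Three}, the linearised operator $L$ satisfies $\tr(\sigma L\sigma) \geq \frac12P|\sigma|^2 + \delta|\sigma|^2$. It is thus injective, and it has index zero. By the implicit function theorem, $R^\Theta_\delta(h_0)$ is continuous in $\mC^\infty$ along smooth paths of data $(\Theta,\delta,h_0)$.

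\begin{lemma}\label{LEM:Resolvent}
Let $h = R_\delta(h_0)$ and $h' = R_\delta(h_0')$.
\begin{enumerate}
\item $(P + \delta)|K(h)| \leq \delta|K(h_0)|$. Consequently $\sup|K(h)| \leq \sup|K(h_0)|$, and for all $c \geq 0$,
$$
\int_X(|K(h)| - c)_+\,dv \leq \int_X(|K(h_0)| - c)_+\,dv.
$$
\item $|K(h')| \leq |K(h)| + 2\delta\sup|\log(h_0^{-1}h_0')|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{EQ:Subharmonic}. The operator $\delta(P + \delta)^{-1}$ preserves positivity, constants and integrals against $dv$. The two consequences follow, the second one by Jensen's inequality.

For the second point, let $\ell = \log(h_0^{-1}h)$, $\ell' = \log(h_0'^{-1}h')$ and $s = \log(h^{-1}h')$. At a maximum of $|s|$, \eqref{EQ:Identity} gives $\tr(s(\ell' - \ell)) \leq 0$. This trace is the derivative at $t = 1$ of half the squared distance between the geodesics $h_0e^{t\ell}$ and $h_0'e^{t\ell'}$. That function is convex, since the space of Hermitian products is non-positively curved. Hence $\sup|s| \leq \sup|\log(h_0^{-1}h_0')|$. We conclude by the triangle inequality, as $|K(h)| = \delta|\ell|$ and $|K(h')| = \delta|\ell'|$.
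\end{proof}

\section{Regularity scale and changes of gauge}\label{SEC:Gauge}

In this section $\Theta$ belongs to a bounded set $\B$, and constants depend only on $X$, $\B$ and $r$.

\subsection{The regularity scale}

Let $\nabla$ be a smooth integrable unitary connection of rank $r$ on $X$, and let $M \geq 1 + \norme{F}_{L^2} + \sup|K_\Theta|$. Put $p = 4n$ and
$$
N(x,t) = t^{2 - 2n/p}\norme{F}_{L^p(B(x,t))}.
$$
We use Uhlenbeck's theorem \cite{Uhl}, \cite[Theorem B]{Weh} in the following form. If $t$ and $N(x,t)$ are small, then on $B(x,t)$, rescaled to unit size, there is a unitary frame in which $d^*A = 0$ and $\norme{A}_{L^{p'}_1} \leq C\norme{F}_{L^{p'}}$ for $p' = 2n$ and $p' = p$. For small constants $\kappa,R_0$, define
$$
\varrho(x) = \max\{t \leq R_0 \mid N(x,t) \leq \kappa\}.
$$
This function is positive and $1$-Lipschitz. On $B(x,\varrho(x))$ there is a unitary frame with $|A| \leq C/\varrho(x)$.

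The next lemma rests on the usual monotonicity and small energy arguments \cite{UY,CW}. We give them because $\Theta$ is neither K\"ahler nor bounded in $\mC^1$.

\begin{lemma}\label{LEM:Scale}
One can choose $\kappa,R_0,\epsilon_0 > 0$ so that the following holds.
\begin{enumerate}
\item If $\varrho(x) < t \leq R_0$, then $\int_{B(x,8t)}(|F|^2 + \sup|K|^2) \geq \epsilon_0t^{2n-4}$.
\item For $t \leq R \leq R_0$, the set $\{\varrho < t\} \cap B(x,R)$ is covered by at most $CM^2(R/t)^{2n-4}$ balls of radius $16t$.
\item For every Lipschitz function $z$, $\int_X z^2\varrho^{-2} \leq CM\norme{z}^2_{L^2_1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathsf e(x,t) = t^{4-2n}\int_{B(x,t)}(|F|^2 + \sup|K|^2)$.

\step{1}{$\mathsf e(x,t) \leq C\mathsf e(x,R)$ for $t \leq R$ and $R$ small.}

Take holomorphic coordinates centred at $x$ in which $\omega(x)$ is Euclidean. It suffices to treat coordinate balls. Write $\ii F = \sum F_{ab}\,\ii dz_a \wedge d\overline z_b$ and $K_e = \sum_aF_{aa}$. Then $|K_e| \leq C\sup|K| + C|z|^\alpha|F|$. The form $T = \tr(F \wedge F)$ is closed, so the Lelong--Jensen formula gives
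$$
\left[\tau^{4-2n}\int_{|z| < \tau}T \wedge (\ii\partial\dbar|z|^2)^{n-2}\right]_{\tau = t}^{\tau = R} = \int_{t < |z| < R}T \wedge (\ii\partial\dbar\log|z|^2)^{n-2}.
$$
The integrand on the left is a positive multiple of $\sum|F_{ab}|^2 - |K_e|^2$. On the $z_1$-axis, the one on the right is a positive multiple of
$$
|z|^{4-2n}\Big(\sum_b|F_{1b}|^2 - \tr(F_{11}K_e)\Big) \geq -\tfrac14|z|^{4-2n}|K_e|^2,
$$
and the lower bound holds everywhere by unitary invariance. Summing over dyadic shells, we get
$$
\mathsf e(x,t) \leq C\mathsf e(x,R) + CR^{2\alpha}\sup_{\tau \leq R}\mathsf e(x,\tau).
$$
The supremum is finite, and is absorbed when $R$ is small.

\step{2}{Small energy.}

Assume that $\mathsf e(x,R) \leq \epsilon_0$, with $R \leq 8R_0$. By Step 1, $\mathsf e(y,t) \leq C\epsilon_0$ for $y \in B(x,R/2)$ and $t \leq R/2$. Suppose also that $N(y,t) \leq \kappa$, and use Uhlenbeck's frame on the rescaled ball. The operator
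$$
A \longmapsto \big(d^*A,\ (dA)^{0,2},\ dA \wedge \Theta(y)\big)
$$
has injective symbol on skew-Hermitian forms. By interpolation, $\norme{A}_{L^2} \leq C\norme{F}_{L^{2n}} \leq C\epsilon_0^\theta$ for some $\theta > 0$. The interior $L^p$ estimate gives
$$
N(y,t/2) \leq C\big(\epsilon_0^\theta + \epsilon_0^{1/2} + \kappa^2 + R_0^\alpha\kappa\big).
$$
Choosing first $\kappa$, then $R_0$ and $\epsilon_0$, we make this an arbitrarily small multiple of $\kappa$. A ball of radius $2t$ is covered by boundedly many balls of radius $t/2$ centred in it. Hence, if $N(\cdot,t) \leq \kappa$ on $B(x,R/2 - 2t)$, then $N(\cdot,2t) \leq \kappa$ on $B(x,R/2 - 4t)$. The hypothesis holds for very small $t$ because $\nabla$ is smooth. By induction $N(x,R/8) \leq \kappa$, which proves the first point.

\step{3}{Conclusion.}

Take a maximal family of disjoint balls of radius $8t$ centred in $\{\varrho < t\} \cap B(x,R)$. Since $\mathsf e(x,9R) \leq CM^2$ by Step 1, the first point bounds their number and proves the second point. Thus $\{\varrho < t\} \cap B(x,R)$ has volume at most $CM^2t^4R^{2n-4}$, and this remains true for $t > R$. Splitting at $\varrho = RM^{-1/2}$, we obtain
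$$
\Big(R^{-2n}\int_{B(x,R)}\varrho^{-3}\Big)^{2/3} \leq CMR^{-2}.
$$
The Fefferman--Phong inequality \cite{Fef} states that if $V \geq 0$ satisfies $(R^{-2n}\int_{B_R}V^{3/2})^{2/3} \leq MR^{-2}$ on all balls of $\R^{2n}$, then $\int Vz^2 \leq CM\int|dz|^2$ for compactly supported $z$. We apply it to $V = \varrho^{-2}$ in charts, with a partition of unity.
\end{proof}

\subsection{Repairing a gauge on a set of small capacity}

\begin{proposition}\label{PRO:Repair}
Let $\nabla_1$ and $\nabla_2 = \nabla_1 + \xi$ be smooth integrable unitary connections on a Hermitian bundle $E$ of rank $r$. Let $\Theta_1,\Theta_2 \in \B$, and let $M \geq 1 + \norme{F_i}_{L^2} + \sup|K_{\Theta_i}(\nabla_i)|$ for $i = 1,2$. For every Lipschitz function $z \geq 0$,
$$
\dist(\nabla_1,\nabla_2)^2 \leq C\left(\int_{\{z < 2\}}|\xi|^2 + \norme{\tr\xi}_{L^2}^2 + M\norme{z}_{L^2_1}^2\right).
$$
\end{proposition}
\begin{proof}
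We may assume that $r \geq 2$. As $\SU(r)$ is simply connected, \cite[Lemma 6.1]{HL} gives a retraction $\mathsf p$ onto it, defined on a large cube of $M_r(\C)$ minus a complex of codimension $3$, with $d\mathsf p \in L^2$. We use it as in \cite{HL}. Let $v$ be an $L^2_1$ map from a ball to the convex hull of $\SU(r)$, and $S$ a measurable subset of the ball. Consider the maps
$$
\widetilde v = \big(\mathsf p(\cdot - y)|_{\SU(r)}\big)^{-1} \circ \mathsf p(v - y)
$$
for small $y \in M_r(\C)$. By Fubini's theorem, one of them is an $L^2_1$ map to $\SU(r)$ such that
\begin{equation}\label{EQ:HL}
\widetilde v = v \textrm{ on } v^{-1}(\SU(r)), \qquad \int_S|d\widetilde v|^2 \leq C\int_S|dv|^2.
\end{equation}

Let $\varrho$ be the minimum of the two regularity scales. Since it is $1$-Lipschitz, $X$ has a finite cover by balls $B = B(x,\varrho(x)/10)$ that splits into $N = N(X)$ families, in each of which the balls $2B$ are disjoint. On $2B$, take unitary frames $e_1,e_2$ in which the connection forms of $\nabla_1,\nabla_2$ are respectively bounded by $C/\varrho$. Multiply $e_2$ by a function of modulus one so that $\det e_1 = \det e_2$. This changes only the trace of the second connection form, which becomes the trace of the first one plus $\tr\xi$. If $u$ is a section of $\SU(E)$, its matrix $U$ from $e_1$ to $e_2$ then lies in $\SU(r)$. With $Du = \nabla_2 \circ u - u \circ \nabla_1$, we have
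$$
\big||Du| - |dU|\big| \leq V := C(\varrho^{-1} + |\tr\xi|).
$$

Let $w = \min((z-1)_+,1)$. Let $\chi_B$ be a cut-off function supported in $2B$, equal to $1$ on $B$, with $|d\chi_B| \leq C/\varrho$. Start from $u_0 = \Id$ and $S_0 = \{w < 1\} = \{z < 2\}$. Let $S_i$ be the union of $S_{i-1}$ and of the balls $B$ of the $i$-th family. We obtain $u_i$ from $u_{i-1}$ by replacing its matrix $U$, on each $2B$ of this family, with the map $\widetilde v$ associated to
$$
v = (1 - w\chi_B)U + w\chi_BI, \qquad S = S_i \cap \{w\chi_B > 0\}.
$$
Nothing changes where $w\chi_B = 0$. On $S \setminus S_{i-1}$ we have $v = I$, so $dv = 0$ almost everywhere there. Therefore \eqref{EQ:HL} gives
$$
\int_{S_i}|Du_i|^2 \leq C\left(\int_{S_{i-1}}|Du_{i-1}|^2 + \int_X|dw|^2 + \int_{\{w > 0\}}V^2\right).
$$
Now $S_N = X$, $|Du_0| = |\xi|$, and $z > 1$ on $\{w > 0\}$. We conclude by the third point of Lemma \ref{LEM:Scale}.
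\end{proof}

\section{The connection attached to a Gauduchon metric}

In this section we prove Proposition \ref{PRO:1} and the continuity of $\nu_\E$. We fix $\E$, a metric $h_0$ on it, a Gauduchon metric $\Theta$ and an HNS filtration. Constants may depend on all of these. Let $\mu_k = \mu_\Theta(\G_k)$ and $c_\Theta = (\sum_k\rk(\G_k)\mu_k^2)^{1/2}$.

\subsection{The filtration and its singular set}

Give $\det\F_k$ a metric of constant mean curvature, and let $\sigma_k : \det\F_k \to \Lambda^{\rk(\F_k)}\E$ be the natural map. The union of the zero sets of the $\sigma_k$ is $Z$. Let $h$ be a smooth metric on $\E$, and $\pi_k$ the $h$-orthogonal projection on $\F_k$.

Both $\pi_k$ and $\log|\sigma_k|^2_h$ belong to $L^2_1(X)$. Indeed, on a log resolution of the ideal of $\sigma_k$, the first is smooth and the second has logarithmic poles. The pull-back of $\Theta$ restricts to zero on the polar divisors because $Z$ has codimension at least $2$, so the Dirichlet integrals converge. The Gauss--Codazzi formula
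\begin{equation}\label{EQ:CW}
P\log|\sigma_k|^2_h = \tr(\pi_kK(h)) - |\dbar\pi_k|^2_\Theta - \deg\F_k
\end{equation}
therefore holds on all of $X$. Its integral is the Chern--Weil formula, valid for any saturated sub-sheaf. Let $\Psi(h) = \sum_k\mu_k(\pi_k - \pi_{k-1})$, so that $|\Psi(h)| = c_\Theta$.

\begin{lemma}\label{LEM:AB}
For every $h$, $c_\Theta \leq \int|K(h)|\,dv$. If $\int(|K(h_j)| - c_\Theta)_+\,dv \to 0$, then $K(h_j) - \Psi(h_j) \to 0$ in $L^1$, and $\dbar\pi_k \to 0$ in $L^2$ for all $k$, the norms and projections being those of $h_j$.
\end{lemma}
\begin{proof}
Since the $\mu_k$ are non-increasing, the Chern--Weil formula gives $\int\tr(K\Psi)\,dv \geq c_\Theta^2$, whence the first claim. For the second, write $K = K' + K''$ with $|K'| \leq c_\Theta$ and $|K''| = (|K| - c_\Theta)_+$. Then
$$
\int|K' - \Psi|^2dv \leq 2c_\Theta^2 - 2\int\tr(K'\Psi)\,dv \leq 2c_\Theta\int|K''|\,dv.
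$$
Finally, $\int|\dbar\pi_k|_\Theta^2\,dv = \int\tr(\pi_k(K - \Psi))\,dv$.
\end{proof}

For an integrable function or section $f$, let $\norme{f}_*$ be the supremum of $\int|f|w\,dv$ over Lipschitz functions $w \geq 0$ with $\norme{w}_{L^2_1} \leq 1$. This is the $L^2_{-1}$ norm of $|f|$, and it dominates the $L^1$ norm. Using the metric $h_0$, put
$$
\varphi = \sum_k\log|\sigma_k|^2, \qquad W = 1 + \sum_k|\dbar\pi_k|_\Theta^2.
$$
By \eqref{EQ:CW} and \eqref{EQ:IPP}, $|P\varphi| \leq CW$ and $\norme{W}_* < \infty$. Fix a smooth $\chi : \R \to [0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and let $\chi_T = \chi(\varphi/T)$. As $T \to \infty$,
\begin{equation}\label{EQ:Cutoff}
\norme{1 - \chi_T}_{L^2_1} + \norme{W1_{\{\chi_T < 1\}}}_* + \norme{|d\chi_T|^2}_* + \norme{P\chi_T}_* \longrightarrow 0.
\end{equation}
This is clear for the first term. For the second, $\norme{f}_*^2$ is the integral of $|f(x)||f(y)|$ against a positive Green kernel, so dominated convergence applies. For the last two, take a smooth convex $\psi$ with bounded derivative, constant near $-\infty$, with $\psi'' \geq 1$ on $[-2,-1]$. Then
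$$
T^{-2}\psi''(\varphi/T)|\dbar\varphi|^2_\Theta = T^{-1}\psi'(\varphi/T)P\varphi - P(\psi(\varphi/T)),
$$
and by \eqref{EQ:IPP} this non-negative function has norm $\norme{\cdot}_* = \mathrm{O}(1/T)$.

\subsection{Hermitian--Einstein metrics on the stable factors}

Fix $k$. Let $\G = \G_k$, $\mu = \mu_k$, and let $\gamma_0$ be the metric induced by $h_0$ on $\G|_{X \setminus Z}$. We have $|F_{\gamma_0}| \leq CW$ and $\int\tr K(\gamma_0)\,dv = \deg\G$. The following lemma adapts the arguments of Simpson \cite{Sim} and Mochizuki \cite{Moc} to this unbounded curvature.

\begin{lemma}\label{LEM:Factors}
There are smooth Hermitian endomorphisms $s_j$ of $\G$, compactly supported in $X \setminus Z$, such that the metrics $\gamma_j = \gamma_0e^{s_j}$ have the following properties.
\begin{enumerate}
\item $\int q(s_j)\,dv + \norme{|s_j|}_{L^2_1} + \norme{K(\gamma_j)}_*$ is bounded, and $K(\gamma_j) - \mu\Id \to 0$ in $L^1$.
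\item $\gamma_j$ converges in $\mC^\infty_{\mathrm{loc}}(X \setminus Z)$ to a metric $\gamma$ with $K(\gamma) = \mu\Id$, and $\det\gamma$ extends to a smooth metric on $\det\G$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Z = \emptyset$, we take a constant sequence given by \cite{LY}. Otherwise, let $-T_j \to -\infty$ be regular values of $\varphi$, and $X_j = \{\varphi \geq -T_j\}$. On a compact Hermitian manifold with non-empty boundary, the Hermitian--Einstein equation has a smooth solution with any given boundary values and any given constant \cite{Don,Zha}. Let $s = s_j$ solve
$$
K(\gamma_0e^s) = \mu^{(j)}\Id \textrm{ on } X_j, \qquad s|_{\partial X_j} = 0,
$$
and extend it by zero. Changing $\mu^{(j)}$ adds to $s$ a multiple of the positive function $f$ with $Pf = 1$ and $f|_{\partial X_j} = 0$. So we can choose $\mu^{(j)}$ such that $\int\tr s\,dv = 0$. Let $K_0 = K(\gamma_0)$ and $L = \norme{s}_{L^2(dv)}$. Since $|s|^2$ vanishes to second order on $\partial X_j$, \eqref{EQ:Identity} gives
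\begin{equation}\label{EQ:Dirichlet}
\int q(s)\,dv = -\int\tr(sK_0)\,dv \leq C\norme{|s|}_{L^2_1}.
\end{equation}
As $q(s)$ controls the derivatives of the eigenvalues, it follows that $\int q(s)\,dv \leq C(1 + L)$.

\step{1}{$L$ is bounded.}

Suppose that $L \to \infty$ along a sub-sequence, and let $u = s/L$. After extraction, the eigenvalues of $u$ converge in $L^2_1$ to constants. These have sum $0$ and are not all zero. Let $x_1 < \cdots < x_N$ be their distinct values, so $N \geq 2$, and let $g_i = x_{i+1} - x_i$. Given $\eta \in (0,1)$, choose smooth non-increasing functions $p_i$ equal to $1$ on $(-\infty,x_i]$ and to $0$ on $[x_{i+1},\infty)$, with $g_i|p_i'| \leq 1 + \eta$. For $L$ large and all real $x \neq y$,
$$
\sum_ig_i\left(\frac{p_i(x) - p_i(y)}{x - y}\right)^2 \leq (1 + \eta)\frac{\min(1,C|x-y|)}{|x-y|} \leq (1 + \eta)^2\,\frac{e^{L(x-y)} - 1}{x - y}.
$$
Hence $\sum_ig_i|\dbar p_i(u)|^2_\Theta \leq (1 + \eta)^2q(s)/L$, which has bounded integral. After extraction, $p_i(u)$ converges almost everywhere and weakly in $L^2_{1,\mathrm{loc}}$ to an orthogonal projection $\Pi_i$. It has constant rank $r_i \in (0,\rk(\G))$, and it does not depend on the choice of $p_i$.

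Consider the entries of $\dbar p_i(u)$ that map eigenvalues less than $x_i + g_i/3$ to eigenvalues greater than $x_{i+1} - g_i/3$. Their squared norm is at most $Ce^{-Lg_i/3}q(s)/L$. Thus $(\Id - \Pi_i)\dbar\Pi_i = 0$. It follows that $\pi_{k-1} + \Pi_i$ is a weakly holomorphic $L^2_1$ projection of $\E$. By the regularity theorem of Uhlenbeck--Yau \cite{UY}, it is the projection on a saturated sub-sheaf lying between $\F_{k-1}$ and $\F_k$. By the Chern--Weil formula, the image $\mathcal S_i$ of this sub-sheaf in $\G$ has degree $\int(\tr(\Pi_iK_0) - |\dbar\Pi_i|_\Theta^2)\,dv$.

The Lipschitz function $x \mapsto x - x_N + \sum_ig_ip_i(x)$ vanishes at $x_1,\ldots,x_N$. Since the eigenvalues of $u$ converge in $L^2_1$ and $\norme{K_0}_* < \infty$, we deduce that
$$
\int\tr(uK_0)\,dv \longrightarrow x_N\deg\G - \sum_ig_i\int\tr(\Pi_iK_0)\,dv.
$$
Moreover $x_N\rk(\G) = \sum_ig_ir_i$. Divide \eqref{EQ:Dirichlet} by $L$, pass to the limit, and let $\eta \to 0$. We get $\sum_ig_i(\deg\mathcal S_i - r_i\mu) \geq 0$, which contradicts the stability of $\G$.

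Therefore $\int q(s)\,dv$ is bounded, and $|s|$ and $\tr s$ are bounded in $L^2_1$. Testing $P\tr s = \rk(\G)\mu^{(j)} - \tr K_0$ against a fixed bump function shows that $\mu^{(j)}$ is bounded. By \eqref{EQ:Subharmonic}, $P|s| \leq CW$ on $X_j$.

\step{2}{Smoothing along the boundary.}

Let $\rho = \varphi + T_j$, and write $s = \rho s'$ with $s'$ smooth on $X_j$. For small $t > 0$, let $\widetilde s = \chi(\rho/t - 3)s$. It is smooth, Lipschitz uniformly in $t$, and differs from $s$ only on $U_t = \{0 \leq \rho \leq 2t\}$. On $U_t$,
$$
|K(\gamma_0e^{\widetilde s})| \leq Cf_t + C_j, \qquad f_t = t^{-1}|s'||\dbar\rho|^2_\Theta1_{U_t},
$$
where $C_j$ does not depend on $t$. Test $P|s| \leq CW$ against $w\min(\rho/2t,1)$ on $X_j$, with $w \geq 0$. By \eqref{EQ:IPP},
$$
\int wf_t\,dv \leq C\norme{w}_{L^2_1} + C_j\int_{U_t}w\,dv.
$$
Choose $t = t_j$ small enough and rename $\widetilde s$ as $s_j$. This gives the bounds in the first point. The endomorphism $K(\gamma_j) - \mu^{(j)}\Id$ is supported where $\chi_{T_j/3} = 0$, so by \eqref{EQ:Cutoff} it tends to $0$ in $L^1$. As $\int\tr K(\gamma_j)\,dv = \deg\G$, we get $\mu^{(j)} \to \mu$.

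\step{3}{Convergence.}

The inequality $P|s| \leq CW$ and the $L^2$ bound show that $s_j$ is locally bounded on $X \setminus Z$. Hermitian--Einstein metrics with bounded constants that are locally uniformly equivalent to a fixed metric are locally bounded in $\mC^\infty$, by the interior $\mC^1$ estimate (see the proof of \cite[Proposition 3.5]{ZZZ}) and elliptic regularity. So a sub-sequence converges to some $\gamma$. Let $v$ be the logarithm of the ratio of $\det\gamma$ to the chosen metric on $\det\F_k \otimes \det\F_{k-1}^{-1}$. It lies in $L^2_1(X)$ and satisfies $Pv = 0$ off $Z$, so it is constant.
\end{proof}

We write $s_{j,k}$, $\gamma_{j,k}$ and $\gamma_{\infty,k}$ for the objects attached to $\G_k$. Let $\Gamma$ be the Chern connection of $\bigoplus_k\gamma_{\infty,k}$ on $\Gr_\Theta(\E)|_{X \setminus Z}$.

\subsection{Limits of minimising sequences}

\begin{definition}
A sequence $(\Theta_j,h_j)$ of Gauduchon metrics on $X$ and smooth metrics on $\E$ is \textit{minimising} if $\Theta_j \to \Theta$ in $\mC^{0,\alpha}$, $\sup|K_{\Theta_j}(h_j)|$ is bounded, and
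$$
\int_X\big(|K_{\Theta_j}(h_j)| - c_\Theta\big)_+\,dv_{\Theta_j} \longrightarrow 0.
$$
It is \textit{tame} if, in addition, $\YM_{\Theta_j}(h_j)$ is bounded.
\end{definition}

As in \cite{SW}, the bubbles will be detected by Chern--Simons forms on transverse slices.

\begin{lemma}\label{LEM:Slices}
Let $T$ be a closed current of degree $4$ and order $0$ on an open subset of $X$, and let $S$ be negligible. If $T(\psi) = 0$ for every test form $\psi$ which is closed near $S$, then $T = 0$.
\end{lemma}
\begin{proof}
$T$ is locally normal and supported in $S$. In a chart, let $\mathrm{pr}$ be the projection on $2n - 4$ of the real coordinates. For almost every $y$, the set $S \cap \mathrm{pr}^{-1}(y)$ is finite \cite[2.10.25]{Fed}. The slice $T_y$ is a measure on it, and $T(\zeta\,\mathrm{pr}^*(f\,dy)) = \int f(y)T_y(\zeta)\,dy$ for test functions $\zeta,f$ \cite[4.3.2]{Fed}.

Let $O_\zeta$ be the open set of those $y$ whose fibre misses $S \cap \mathrm{supp}(d\zeta)$. If $f$ is supported in $O_\zeta$, the above test form is closed near $S$. So $T_y(\zeta) = 0$ for almost every $y \in O_\zeta$. Let $\zeta$ run over cut-off functions for all pairs of concentric rational balls. We find that almost every $T_y$ has no atom, hence vanishes. This holds for every $\mathrm{pr}$, so all coefficients of $T$ vanish.
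\end{proof}

\begin{proposition}\label{PRO:Limit}
Let $(\Theta_j,h_j)$ be tame. Along a sub-sequence, the Chern connections $\nabla_j$ of $h_j$ converge to $\Gamma$, up to unitary isomorphisms, locally uniformly off a negligible set. The measures $|F_{h_j}|^2_{\omega_j}\Vol_{\Theta_j}$ converge to a measure which is the same for all tame sequences, and which equals $|F_\Gamma|^2_\omega\Vol_\Theta$ on $X \setminus Z$.
\end{proposition}
\begin{proof}
We extract sub-sequences freely. As $K_\Theta(h_j) - K_{\Theta_j}(h_j) \to 0$ in $L^2$, Lemma \ref{LEM:AB} applies. The regularity scales converge uniformly. By Lemma \ref{LEM:Scale}, the zero set $\Sigma$ of their limit is negligible. Near each point of $X \setminus \Sigma$, there are unitary frames in which the connection forms are bounded in $L^p_1$ and converge uniformly. Let $S = \Sigma \cup Z$.

We shall use the following observation twice. Let $f_j$ be nowhere vanishing holomorphic sections of bundles that have such frames on $X \setminus S$. Assume that $v_j = \log|f_j|^2$ lies in $L^2_1(X)$, and that $Pv_j \leq \theta_j$ with $\theta_j \to 0$ in $L^1$. Rescale $f_j$ so that $\int v_j\,dv = 0$. The measure $Pv_j$ has integral zero, so its total variation tends to $0$, and hence $v_j \to 0$ in $L^1$. Also, $Pv_j$ is at most a constant times the norm of the curvature, which is bounded in $L^p_{\mathrm{loc}}(X \setminus S)$. So $v_j$ is locally bounded from above there. Thus $f_j$ is bounded in $L^p_{2,\mathrm{loc}}(X \setminus S)$, and converges in $\mC^1_{\mathrm{loc}}$ to a holomorphic section of constant norm $1$.

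\step{1}{Convergence of the connections.}

By \eqref{EQ:CW} and Lemma \ref{LEM:AB}, the observation applies to $\sigma_k$. So the $h_j$-orthogonal projections $\pi_k$ are bounded in $L^p_{2,\mathrm{loc}}$ and converge in $\mC^1_{\mathrm{loc}}$. The second fundamental forms tend to $0$ in $L^2$, hence locally uniformly. Moreover the bundles $\G_k$, with the induced metrics $h_{j,k}$, have frames as above, and $K(h_{j,k}) - \mu_k\Id \to 0$ in $L^1(X)$.

By \eqref{EQ:Subharmonic} and Lemma \ref{LEM:Factors}, the observation now applies to $\Id : (\G_k,\gamma_{j,k}) \to (\G_k,h_{j,k})$. Here $v_j \in L^2_1$ because, near $Z$, it is a smooth function of the $L^2_1$ flag $(\F_k)$. The limit $f$ is a holomorphic map of constant norm between two bundles of mean curvature $\mu_k\Id$. By the Bochner formula, it is parallel. Then $f^*f$ is a bounded holomorphic endomorphism of $\G_k$ on $X \setminus S$. It extends to $\G_k^{\vee\vee}$, so by stability it is a positive scalar. Hence suitable constant multiples of $h_{j,k}$ converge to $\gamma_{\infty,k}$ in $\mC^1_{\mathrm{loc}}(X \setminus S)$.

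Let $g_j : \E \to \bigoplus_k\G_k$ be the $h_j$-orthogonal splitting over $X \setminus Z$, followed by the corresponding positive scalars. We have shown that $g_{j*}h_j \to \bigoplus_k\gamma_{\infty,k}$ in $\mC^1_{\mathrm{loc}}$ and $g_{j*}\nabla_j \to \Gamma$ in $\mC^0_{\mathrm{loc}}$ on $X \setminus S$. The unitary parts of the $g_j$ are the required isomorphisms.

\step{2}{Convergence of the measures.}

Let $T$ be a weak limit of $\tr(F_{h_j} \wedge F_{h_j})$. The Chern--Simons form
$$
\mathrm{CS}(\nabla + \xi,\nabla) = \tr\big(\xi \wedge (F_{\nabla + \xi} + F_\nabla) - \tfrac13\xi^3\big)
$$
is a primitive of $\tr F_{\nabla + \xi}^2 - \tr F_\nabla^2$. It is additive modulo exact forms, and $\mathrm{CS}(g^*\nabla,g'^*\nabla)$ is exact if $g$ and $g'$ are homotopic. Let $g_0$ and $\nabla_0$ be the splitting and the connection given by $h_0$. The segment from $g_0$ to $g_j$ consists of isomorphisms. So on $X \setminus Z$, modulo exact forms,
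$$
\mathrm{CS}(\nabla_j,\nabla_0) \equiv \mathrm{CS}(g_{j*}\nabla_j,\Gamma) + \mathrm{CS}(g_0^*\Gamma,\nabla_0).
$$
The first term on the right tends to $0$ in $L^1_{\mathrm{loc}}(X \setminus S)$, by Step 1 and the energy bound. If $\psi$ is closed near $S$, Stokes' formula gives
$$
T(\psi) = \int_X\tr(F_{h_0} \wedge F_{h_0}) \wedge \psi + \int_X\mathrm{CS}(g_0^*\Gamma,\nabla_0) \wedge d\psi.
$$
The right hand side does not involve the sequence, and it equals $\int\tr(F_\Gamma \wedge F_\Gamma) \wedge \psi$ if $\psi$ is supported in $X \setminus Z$. By Lemma \ref{LEM:Slices}, all limits $T$ of all tame sequences coincide, and they equal $\tr(F_\Gamma \wedge F_\Gamma)$ off $Z$. We conclude by \eqref{EQ:Energy}, since $|K_{\Theta_j}(h_j)| \to c_\Theta$ in $L^2$.
\end{proof}

\subsection{Bound on the energy}

For non-K\"ahler metrics the energy is not topological, and the existence of a tame sequence requires a proof. As in \cite{DW,Sib}, we start by shrinking the second fundamental forms.

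\begin{lemma}\label{LEM:Tame}
There is a tame sequence with $\Theta_j = \Theta$ for all $j$.
\end{lemma}
\begin{proof}
Let $J(h) = \int\tr(F_h \wedge F_h) \wedge \frac{\omega^{n-2}}{(n-2)!}$ and $\Xi = 2\ii\partial\dbar\frac{\omega^{n-2}}{(n-2)!}$. If $F_t$ is the curvature of $he^{ts}$, the Bott--Chern formula reads
$$
J(he^s) - J(h) = I(h,s) := \int_0^1\!\!\int_X\tr(s\,\ii F_t) \wedge \Xi\,dt.
$$
The form $\Xi$ is exact and $0 \leq t^{-1}Q(ts) \leq Q(s)$. So \eqref{EQ:Identity} gives
\begin{equation}\label{EQ:J}
\Big|I(h,s) - \int_X\tr(s\,\ii F_t) \wedge \Xi\Big| \leq C\int_Xq(s)\,dv \qquad \textrm{for } t = 0 \textrm{ and } t = 1.
\end{equation}

\step{1}{There are metrics $h_j'$ with $J(h_j')$ and $\norme{K(h_j')}_*$ bounded and $\int(|K(h_j')| - c_\Theta)_+\,dv \to 0$.}

Split $\E$ over $X \setminus Z$ using $h_0$. Its Dolbeault operator is that of $\bigoplus_k\G_k$ plus a strictly upper triangular form $\beta$. For a block diagonal metric,
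$$
F = F_{\mathrm{gr}} + \partial_{\mathrm{gr}}\beta - \dbar_{\mathrm{gr}}\beta^* - \beta \wedge \beta^* - \beta^* \wedge \beta.
$$
For $h_0$ we have $|\beta|^2 \leq CW$, hence $|\partial_{\mathrm{gr}}\beta| \leq CW$. For $\tau,T > 0$, put
$$
h_j' = \bigoplus_ke^{k\tau\chi_T}\gamma_{j,k}.
$$
This metric equals $h_0$ near $Z$, so it is smooth on $X$. Passing from $h_0$ to $h_j'$ multiplies the norm of a strictly upper triangular matrix by at most $C_je^{-\tau\chi_T/2}$. Therefore
$$
|\beta|^2_{h_j'} + \Big|K(h_j') - \bigoplus_kK(\gamma_{j,k})\Big| \leq C_j\Big(e^{-\tau/2}W + W1_{\{\chi_T < 1\}} + \tau^2|d\chi_T|^2 + \tau|P\chi_T|\Big).
$$
By \eqref{EQ:Cutoff}, the right hand side has norm $\norme{\cdot}_* \leq 1/j$ if we choose first $\tau$, then $T$, large enough. With Lemma \ref{LEM:Factors}, this gives the claims on $K(h_j')$.

Write $h_j' = h_0e^s$. Along $h_0e^{ts}$, we have $\tr(s\,\ii F) = \tr(s\,\ii F_{\mathrm{gr}}) + \frac{d}{dt}\ii\tr(\beta^* \wedge \beta)$. Hence
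$$
J(h_j') = \sum_kI\big(\gamma_{0,k},\,s_{j,k} + k\tau\chi_T\Id\big) + \mathrm{O}(1).
$$
We apply \eqref{EQ:J} with $t = 0$ to each term. First, $q(s_{j,k} + k\tau\chi_T\Id) \leq 2q(s_{j,k}) + C\tau^2|d\chi_T|^2$ has bounded integral. Next, $\int|s_{j,k}|W\,dv$ is bounded. Finally, $\tr F_{\gamma_{0,k}}$ is the sum of a smooth closed form on $X$ and of $\dbar\partial v$ with $v \in L^2_1$. As $\Xi$ is exact, $\tau\int\chi_T\tr F_{\gamma_{0,k}} \wedge \Xi \to 0$ when $T \to \infty$. So $J(h_j')$ is bounded if $T$ is chosen large enough for each $j$.

\step{2}{Making the mean curvature bounded.}

Let $h' = h_j'$ and $h'' = R_1(h') = h'e^s$, so that $K(h'') = -s$. By \eqref{EQ:Identity},
$$
\int(q(s) + |s|^2)\,dv = -\int\tr(sK(h'))\,dv \leq \norme{K(h')}_*\norme{|s|}_{L^2_1}.
$$
The left hand side controls $\norme{|s|}^2_{L^2_1}$, so it is bounded. By \eqref{EQ:Energy} and \eqref{EQ:J} with $t = 1$,
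$$
\YM_\Theta(h'') \leq C + C\,\YM_\Theta(h'')^{1/2}.
$$
Thus the energy of $h''$ is bounded. By Lemma \ref{LEM:Resolvent}, $h''$ again has the properties of Step 1, and we can iterate. At each iteration $|K(h'')| \leq (P + 1)^{-1}|K(h')|$. Starting from the $L^2$ bound, the mean curvature is therefore uniformly bounded after a number of iterations that depends only on $n$.
\end{proof}

\begin{proposition}\label{PRO:Tame}
If $\Theta_j \to \Theta$ in $\mC^{0,\alpha}$ and $\delta_j \to 0$, then for every metric $h$ on $\E$ the sequence $(\Theta_j,R^{\Theta_j}_{\delta_j}(h))$ is tame.
\end{proposition}
\begin{proof}
Let $(\Theta,H_i)$ be the sequence of Lemma \ref{LEM:Tame}. By Proposition \ref{PRO:Limit}, the energies of all tame sequences have the same limit $Y$. In particular,
\begin{equation}\label{EQ:Gap}
\textrm{no minimising sequence has constant energy } Y + 1.
\end{equation}
By Step 2 above, $R_1^\Theta(H_i)$ is tame, so its energy is less than $Y + 1$ for large $i$. By Lemma \ref{LEM:Resolvent}, $R^\Theta_{\delta_i'}(H_i)$ is minimising for any choice of $\delta_i' \in (0,1]$. By \eqref{EQ:Gap} and continuity in $\delta$, there is thus an index $i_0$ such that $R^\Theta_\delta(H_{i_0})$ has energy less than $Y + 1$ for all $\delta \in (0,1]$.

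Let $h^t = (1-t)H_{i_0} + th$ and $\Theta_j^t = (1-t)\Theta + t\Theta_j$, and put $h_j^t = R^{\Theta_j^t}_{\delta_j}(h^t)$. The mean curvatures $K_{\Theta_j^t}(h_j^t)$ are uniformly bounded. For each fixed $i$, compare $h_j^t$ with $R^{\Theta_j^t}_{\delta_j}(H_i)$ using both points of Lemma \ref{LEM:Resolvent}. This gives
$$
\limsup_{j \to \infty}\sup_t\int\big(|K_{\Theta_j^t}(h_j^t)| - c_\Theta\big)_+\,dv_{\Theta_j^t} \leq \int\big(|K_\Theta(H_i)| - c_\Theta\big)_+\,dv_\Theta,
$$
and the right hand side tends to $0$ as $i \to \infty$. So $(\Theta_j^{t_j},h_j^{t_j})$ is minimising for any choice of $t_j \in [0,1]$. The energy is less than $Y + 1$ at $t = 0$. By \eqref{EQ:Gap} and continuity in $t$, the same holds at $t = 1$ for large $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PRO:1} and of the continuity of $\nu_\E$]
Proposition \ref{PRO:1} follows from Propositions \ref{PRO:Limit} and \ref{PRO:Tame} with $\Theta_j = \Theta$. Now let $\Theta_j \to \Theta$ in $\mC^{0,\alpha}$. Choose $\delta_j \leq 1/j$ such that the energy measure of $R^{\Theta_j}_{\delta_j}(h_0)$ is within $1/j$ of $\nu_\E(\Theta_j)$, for a distance defining the weak topology on positive measures. By the same two propositions, these energy measures converge to $\nu_\E(\Theta)$.
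\end{proof}

\section{Variation of the metric}

\subsection{The $L^2$ estimate}

\begin{proof}[Proof of Theorem \ref{THE:2}]
It remains to prove the inequality. Constants $C$ now depend only on $X$, $\B$ and $r$. The symbol $\mathrm{o}(1)$ refers to $\delta \to 0$ with all other data fixed. Put
$$
\varepsilon = \Theta_2 - \Theta_1, \qquad h_i = R^{\Theta_i}_\delta(h_0), \qquad K_i = K_{\Theta_i}(h_i), \qquad dv_i = dv_{\Theta_i}, \qquad s = \log(h_1^{-1}h_2).
$$
By Lemma \ref{LEM:Resolvent}, $P_{\Theta_i}|K_i| \leq \delta\sup|K_{\Theta_i}(h_0)|$. The Green function of $P_{\Theta_i}$ is bounded from below, so $\sup|K_i| \leq \int|K_i|\,dv_i + \mathrm{o}(1)$. With Proposition \ref{PRO:1} and Lemma \ref{LEM:AB}, we get for small $\delta$
\begin{equation}\label{EQ:M}
1 + \norme{F_i}_{L^2} + \sup|K_i| + c_{\Theta_i} \leq CM.
\end{equation}
The difference of the two equations is
\begin{equation}\label{EQ:Difference}
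\ii(F_2 - F_1) \wedge \Theta_2 = (K_2 - K_1)\,dv_2 + K_1(dv_2 - dv_1) - \ii F_1 \wedge \varepsilon.
\end{equation}

\step{1}{Choice of the test function.}

Let $m_a$ be a median of the eigenvalue $\lambda_a$ of $s$, for the background volume. Choose a smooth $\phi$ with $\phi(0) = 0$ and $0 \leq \phi' \leq 1$, such that $\phi' = 1$ on $\bigcup_a[m_a - 3,m_a + 3]$ and $\phi' = 0$ off $\bigcup_a[m_a - 4,m_a + 4]$. Then $|\phi| \leq 8r$, however far apart the $m_a$ are. Let
$$
G = \int_XQ_\phi(s) \wedge \Theta_2.
$$
We have $|\phi(x) - \phi(y)| \leq C\min(|x-y|,1) \leq C|e^{x-y} - 1|$. Hence, for the metric $h_1$ and its Chern connection $\nabla_1$,
\begin{equation}\label{EQ:Gradient}
\norme{\nabla_1\phi(s)}_{L^2}^2 \leq CG.
\end{equation}

\step{2}{Bound on $G$.}

By \eqref{EQ:Identity} and the Gauduchon condition, $G$ is the integral of the trace of $\phi(s)$ against \eqref{EQ:Difference}. We treat the three terms in turn. By \eqref{EQ:UY} and Lemma \ref{LEM:Three},
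$$
\tr\big(\phi(s)(K_2 - K_1)\big) \leq -\delta\tr(\phi(s)s) \leq 0.
$$

For the second term, let $\Psi_1 = \Psi(h_1)$ be defined by an HNS filtration for $\Theta_1$. By Proposition \ref{PRO:Tame} and Lemma \ref{LEM:AB}, $\norme{K_1 - \Psi_1}_{L^1}$ and $\norme{\nabla_1\Psi_1}_{L^2}$ are $\mathrm{o}(1)$. The form $dv_2 - dv_1$ has integral zero and is bounded by $C\norme{\varepsilon}_{\mC^0}$. The Poincar\'e inequality for $\tr(\phi(s)\Psi_1)$, with \eqref{EQ:M} and \eqref{EQ:Gradient}, gives
$$
\Big|\int_X\tr(\phi(s)K_1)(dv_2 - dv_1)\Big| \leq CM\norme{\varepsilon}_{\mC^0}\sqrt G + \mathrm{o}(1).
$$

For the third term, we use the Aeppli Laplacian \cite{Sch}. It is a self-adjoint elliptic operator of order $4$ whose kernel is isomorphic to the Aeppli group. It has the form $(\partial\dbar)^*\partial\dbar + \partial L' + \dbar L''$, with $L',L''$ of order $3$. Since $\partial\dbar\varepsilon = 0$, the first summand does not contribute to the Hodge decomposition of $\varepsilon$. The $L^p$ estimates and the embedding $L^p_1 \subset \mC^0$ then give
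$$
\varepsilon = \varepsilon_H + \partial\eta' + \dbar\eta'', \qquad \norme{\varepsilon_H}_{\mC^0} \leq C\norme{[\varepsilon]}, \qquad \norme{\eta'}_{\mC^0} + \norme{\eta''}_{\mC^0} \leq C\norme{\varepsilon}_{\mC^0}.
$$
Integrating by parts with the Bianchi identity, we get
$$
\Big|\int_X\tr(\phi(s)F_1) \wedge \varepsilon\Big| \leq CM\norme{[\varepsilon]} + CM\norme{\varepsilon}_{\mC^0}\sqrt G.
$$
Altogether,
\begin{equation}\label{EQ:G}
G \leq CM^2\norme{\varepsilon}_{\mC^0}^2 + CM\norme{[\varepsilon]} + \mathrm{o}(1).
\end{equation}

\step{3}{The polar gauge.}

The isometry $e^{s/2} : (\E,h_2) \to (\E,h_1)$ carries the Chern connection of $h_2$ to $\nabla_1 + \xi$, where
$$
\xi^{0,1}_{ab} = -\frac{e^{(\lambda_a - \lambda_b)/2} - 1}{\lambda_a - \lambda_b}(\dbar s)_{ab}.
$$
Let $z_a$ be the truncation of $\lambda_a - m_a$ to $[-2,2]$, and $z = \max_a|z_a|$. By Lemma \ref{LEM:Identity}, $\norme{dz_a}_{L^2}^2 \leq CG$. Since $0$ is a median of $z_a$, the Poincar\'e inequality gives $\norme{z}_{L^2_1}^2 \leq CG$.

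On $\{z < 2\}$, we have $\phi' = 1$ within distance $1$ of every eigenvalue. So $|\phi(\lambda_a) - \phi(\lambda_b)| \geq \min(|\lambda_a - \lambda_b|,1)$ there. From $(e^{x/2} - 1)^2 = |e^x - 1|\tanh(|x|/4)$, we deduce that
$$
\int_{\{z < 2\}}|\xi|^2 \leq CG.
$$

Finally, $\tr\xi^{0,1} = -\frac12\dbar\tr s$ and $\tr(K_2 - K_1) = -\delta\tr s$. The trace of \eqref{EQ:Difference} shows that $(P_{\Theta_2} + \delta)\tr s$ has $L^2$ norm at most $CM\norme{\varepsilon}_{\mC^0}$. Testing against $\tr s - \int\tr s\,dv_2$ gives $\norme{\tr\xi}_{L^2} \leq CM\norme{\varepsilon}_{\mC^0}$.

\step{4}{Conclusion.}

By Proposition \ref{PRO:Repair}, \eqref{EQ:M} and \eqref{EQ:G}, there are unitary isomorphisms $u_\delta : (\E,h_1) \to (\E,h_2)$ whose covariant derivatives have squared $L^2$ norm at most
$$
CM^3\norme{\varepsilon}_{\mC^0}^2 + CM^2\norme{[\varepsilon]} + \mathrm{o}(1).
$$
Along a sequence $\delta \to 0$, the two connections converge as in Proposition \ref{PRO:1}, off a common negligible set. In the corresponding gauges, a sub-sequence of $u_\delta$ converges to a unitary isomorphism, almost everywhere and weakly in $L^2_{1,\mathrm{loc}}$. The bound passes to the limit by lower semi-continuity.
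\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:3}]
By \eqref{EQ:Energy}, for $\Theta \in \B$, $Y_\E(\Theta)$ is the sum of $c_\Theta^2/\Vol_\Theta(X)$ and of a characteristic number that is bounded independently of $\E$ and $\Theta$. If $\E$ is semi-stable for $\Theta_0 \in \B$, then $c_{\Theta_0} = \sqrt r\,|\mu_{\Theta_0}(\E)|$, so $Y_\E(\Theta_0)$ is uniformly bounded. By Lemma \ref{LEM:AB}, $c_\Theta^2 \leq C\,\YM_{\Theta_0}(h)$ for every $h$ and every $\Theta \in \B$. Hence $c_\Theta^2 \leq CY_\E(\Theta_0)$, and $M$ is uniformly bounded in Theorem \ref{THE:2}.
\end{proof}

\subsection{Higher order estimates}

\begin{proof}[Proof of Theorem \ref{THE:4}]
Fix an open set $X''$ with $X' \Subset X'' \Subset X \setminus Z$. Constants may depend on $\E$, $\Theta_0$, $X'$, $X''$ and $l$.

\step{1}{Uniform regularity.}

The measure $\nu_\E(\Theta_0)$ has bounded density near $\overline{X''}$. By Propositions \ref{PRO:Limit} and \ref{PRO:Tame}, the energy measure of $R_\delta^\Theta(h_0)$ tends to it as $(\Theta,\delta) \to (\Theta_0,0)$. By the first point of Lemma \ref{LEM:Scale}, the regularity scale is therefore bounded from below on $X''$ for $(\Theta,\delta)$ near $(\Theta_0,0)$.

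Let $\delta \to 0$. We find that $\Gamma_\E(\Theta)$ extends over $X''$. On balls of a fixed radius, it has frames in which $d^*A = 0$ and $A$ is uniformly bounded in $L^p_1$. Its mean curvature $K$ is bounded and parallel off a negligible set, hence everywhere. Thus
$$
d^*A = 0, \qquad (dA + A \wedge A)^{0,2} = 0, \qquad \ii(dA + A \wedge A) \wedge \Theta = K\,dv_\Theta, \qquad dK + [A,K] = 0.
$$
By elliptic regularity, $A$ is smooth, and is bounded in $\mC^{l+1,\alpha}$ on smaller balls, uniformly for $\Theta \in U$.

\step{2}{Local estimate.}

Let $\nabla_i = \Gamma_\E(\Theta_i)$, let $D$ be the induced connection on homomorphisms, and put
$$
\varepsilon = \Theta_2 - \Theta_1, \qquad \eta = \norme{\varepsilon}_{\mC^{l,\alpha}} + \sqrt{\norme{[\varepsilon]}}.
$$
By Theorem \ref{THE:2}, there is a unitary isomorphism $u_0$ with $\norme{Du_0}_{L^2} \leq C\eta$. On one of the above balls $B$, let $v$ solve $D^*Dv = 0$ with the same boundary values as $u_0$, and let $b = Dv$. Then $\norme{b}_{L^2} + \norme{v - u_0}_{L^2} \leq C\eta$. In the interior, $v$ is smooth and bounded in $\mC^{l+2,\alpha}$. Put $y = K_2v - vK_1$. Since $Db = F_2v - vF_1$ and the $K_i$ are parallel,
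$$
D^*b = 0, \qquad (Db)^{2,0} = (Db)^{0,2} = 0, \qquad \ii Db \wedge \Theta_2 = y\,dv_2 + f, \qquad Dy = K_2b - bK_1.
$$
Here $f = vK_1(dv_2 - dv_1) - \ii vF_1 \wedge \varepsilon$ is $\mathrm{O}(\eta)$ in $\mC^{l,\alpha}_{\mathrm{loc}}(B)$. This is a linear first order system for $(b,y)$, with injective symbol.

Let $\zeta$ be a cut-off function on $B$, equal to $1$ on $\frac34B$. The $L^2$ estimate for the first three equations gives
$$
\norme{\zeta Db}_{L^2} \leq C(\eta + \norme{\zeta y}_{L^2}).
$$
Pair the third equation with $\zeta^2y$. Write $\Theta_2 = \Theta_0 + (\Theta_2 - \Theta_0)$, and integrate the first part by parts using the fourth equation. We obtain
$$
\norme{\zeta y}_{L^2}^2 \leq C\eta\big(\eta + \norme{\zeta y}_{L^2}\big) + C\norme{\Theta_2 - \Theta_0}_{\mC^0}\norme{\zeta y}_{L^2}\norme{\zeta Db}_{L^2}.
$$
If $U$ is small, it follows that $\norme{\zeta y}_{L^2} \leq C\eta$. The Schauder estimates now give $\norme{Dv}_{\mC^{l+1,\alpha}(\frac12B)} \leq C\eta$.

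\step{3}{Gluing.}

Cover $\overline{X'}$ by finitely many balls $\frac14B_i$, with a subordinate partition of unity $\zeta_i$ and sections $v_i$ as in Step 2. Each $v_i$ is $\mathrm{O}(\eta)$-close to $u_0$ in $L^2$ and has derivative $\mathrm{O}(\eta)$. So $v_i - v_{i'}$ and $v_i^*v_i - \Id$ are $\mathrm{O}(\eta)$ in $\mC^{l+2,\alpha}$ on $\frac14B_i \cap \frac14B_{i'}$. Hence $v = \sum_i\zeta_iv_i$ satisfies $\norme{Dv}_{\mC^{l+1,\alpha}(X')} \leq C\eta$ and $|v^*v - \Id| \leq C\eta$. If $U$ is small, $u = v(v^*v)^{-1/2}$ is defined and satisfies the required estimate.
\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of Proposition \ref{PRO:5}]
The upper bound follows from Theorem \ref{THE:2}. For the lower bound, let $\G_1 \subsetneq \E$ be the first term of an HNS filtration for $\Theta_0$. Slopes are linear in $t$. So $\E$ is stable for $\Theta_t$ when $t > 0$, and
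$$
\rk(\G_1)\mu_{\Theta_t}(\E) - \deg_{\Theta_t}\G_1 = ct
$$
for some $c > 0$. Let $\nabla_t = \Gamma_\E(\Theta_t)$, and let $\Pi$ be the $\nabla_0$-parallel projection on $\G_1$. Let $u$ realise the distance, and $\xi = u^*\nabla_t - \nabla_0$. Off a negligible set, in the sense of distributions,
$$
\tr(\Pi u^{-1}F_tu) = \tr(\Pi F_0) + d\tr(\Pi\xi) + \tr(\Pi\,\xi \wedge \xi).
$$
We multiply by $\ii\Theta_t$ and integrate. The left hand side gives $\rk(\G_1)\mu_{\Theta_t}(\E)$. The first term on the right gives $\deg_{\Theta_t}\G_1$, by the second point of Lemma \ref{LEM:Factors}. The second term gives $0$, because $\Theta_t$ is closed, $\xi \in L^2$, and negligible sets have zero capacity. Hence $ct \leq C\norme{\xi}_{L^2}^2$.
\end{proof}

The hypotheses hold, for instance, on $\mathbb{P}^1 \times \mathbb{P}^1$ for a non-split extension of $\mathcal{O}(-1,1)$ by $\mathcal{O}(1,-1)$. One takes for $\Theta_0$ the symmetric product metric, and for $\Theta_1$ a nearby product metric for which $\mathcal{O}(1,-1)$ has negative degree.

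\end{document}
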